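# A short barrier proof of the $C^{1,\alpha}$ estimate for $|Du|^\gamma F(D^2u)=f$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short direct proof of the Imbert–Silvestre $C^{1,\alpha}$ estimate for degenerate fully nonlinear elliptic equations, with the sharp range of exponents. The key observation is that taking the minimum of a strict supersolution over small balls produces a supersolution whose gradient stays away from zero. One comparison with such a barrier shows that $u$ is close to the solution of $F(D^2h)=0$ with the same boundary values. No preliminary continuity estimate for $u$ and no compactness argument are needed.

## 1. Introduction

Let $\gamma\ge0$, let $f$ be bounded, and consider

$$|Du|^\gamma F(D^2u)=f\qquad\text{in }B_1\subset\mathbb R^d, \tag{1}$$

with the convention $|0|^0=1$. We use the sign convention of [IS]: for some $0<\lambda\le\Lambda$ and all symmetric matrices $X,Y$ with $Y\ge0$,

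$$F(0)=0,\qquad \lambda\operatorname{tr}Y\le F(X)-F(X+Y)\le\Lambda\operatorname{tr}Y. \tag{2}$$

Solutions are continuous, and all equations and differential inequalities are understood in the viscosity sense.

Let $\alpha_0=\alpha_0(d,\lambda,\Lambda)$ be the exponent in the classical $C^{1,\alpha_0}$ estimate for $F(D^2h)=0$ (Fact 2 below). Write

$$[u]_{1+\alpha,Q}=\sup_{x\in Q,\ s>0}\ s^{-1-\alpha}\inf_{\ell\text{ affine}}\ \sup_{B_s(x)\cap Q}|u-\ell| .$$

**Theorem.** *Let $0<\alpha<\alpha_0$ and $\alpha\le\frac1{1+\gamma}$. Every viscosity solution of (1) is locally $C^{1,\alpha}$ in $B_1$, and*

$$[u]_{1+\alpha,B_{1/2}}+\|Du\|_{C^{0,\alpha}(B_{1/2})}\le C\Big(\|u\|_{L^\infty(B_1)}+\|f\|_{L^\infty(B_1)}^{\frac1{1+\gamma}}\Big),$$

*where $C$ depends only on $d,\lambda,\Lambda,\gamma,\alpha$.*

The choice $\alpha=\min\{\frac{\alpha_0}2,\frac1{1+\gamma}\}$ gives the main theorem of Imbert and Silvestre [IS, Theorem 1]. The full range of exponents is due to Araújo, Ricarte and Teixeira [ART].

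### Previous proofs

The difficulty is to show that a solution which is close to a plane $p\cdot x$ is well approximated by a solution of a uniformly elliptic equation, uniformly in the slope $p$. In [IS] this takes four steps:

1. a Lipschitz estimate for $u-p\cdot x$ when $|p|$ is large, by the Ishii–Lions method [IL];
2. a Hölder estimate when $|p|$ is bounded, from Imbert's Harnack inequality for degenerate equations [I];
3. a compactness argument, with separate cases for bounded and unbounded slopes;
4. a "cutting lemma", which says that $|Du|^\gamma F(D^2u)=0$ implies $F(D^2u)=0$.

The shortest variant I know performs step 2 by the Ishii–Lions method as well (compare [BD1]) and keeps the other steps. All the later proofs I know follow this scheme, usually for more general equations. They include [ART], [BD2], the unified treatment [BBLL], and the 2026 papers [CCM] and [H].

### What is new

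The contribution of this note is the proof. All four steps are replaced by one comparison with an explicit barrier (Lemmas 1 and 2). The slope $p$ changes the barrier only by an additive constant, up to an error independent of $p$, so there are no cases.

The argument is also quantitative. If $u$ is within distance $1$ of a plane and $f$ is small, then the solution $h$ of $F(D^2h)=0$ with the same boundary values satisfies

$$|u-h|\le C\|f\|_{L^\infty}^{1/(1+2\gamma)}\sqrt{1-|x|^2}\qquad\text{in }B_1 .$$

The constant depends neither on the plane nor on the modulus of continuity of the boundary values. To my knowledge this estimate is new.

Several ingredients have precedents. Extrema over small balls are a familiar device in viscosity theory [C1, AS], and translations are used in [BB] to handle vanishing gradients in comparison arguments. The gradient bound in Lemma 1 is a form of Hopf's lemma. Direct comparison with the solution of a Dirichlet problem replaces compactness in [CC, Chapter 7] and in [S], in both cases after a Hölder estimate has been proved. The final iteration is Caffarelli's [C2], as in [IS] and [ART].

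## 2. Three classical facts

**Fact 1 (Dirichlet problem and maximum principle; [CIL, §4], [CKLS]).** *For every $\phi\in C(\partial B_1)$ there is $h\in C(\overline B_1)$ with $F(D^2h)=0$ in $B_1$ and $h=\phi$ on $\partial B_1$. Every such $h$ satisfies $|h|\le\max|\phi|$.*

**Fact 2 (Interior estimate; [CC, Corollary 5.7]).** *There are $\alpha_0\in(0,1]$ and $C_0\ge1$, depending only on $d,\lambda,\Lambda$, with the following property. If $F(D^2h)=0$ and $|h|\le1$ in $B_s(x)$, then $h\in C^1(B_s(x))$ and*

$$|Dh(x)|\le \frac{C_0}s,\qquad |h(x+z)-h(x)-Dh(x)\cdot z|\le C_0\Big(\frac{|z|}s\Big)^{1+\alpha_0}\quad\text{for }|z|\le \frac s2 .$$

**Fact 3 (Comparison with a strict supersolution).** *Let $B$ be a ball and let $a<a'$ be constants. Suppose that $u,v\in C(\overline B)$ satisfy*

$$|Du|^\gamma F(D^2u)\le a,\qquad |Dv|^\gamma F(D^2v)\ge a'\qquad\text{in }B.$$

*Then $\max_{\overline B}(u-v)=\max_{\partial B}(u-v)$.*

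Fact 3 is the most basic form of the viscosity comparison principle, and the degeneracy plays no role in it. If it failed, then for large $j$ the function $u(x)-v(y)-\frac j2|x-y|^2$ would have a maximum at some $(x,y)\in B\times B$. Put $q=j(x-y)$. By [CIL, Theorem 3.2] there are matrices $X\le Y$ such that $(q,X)$ is a limiting superjet of $u$ at $x$ and $(q,Y)$ is a limiting subjet of $v$ at $y$. Then $a'\le|q|^\gamma F(Y)\le|q|^\gamma F(X)\le a$, which is false.

Fact 2 is the only regularity result we use. It concerns the uniformly elliptic homogeneous equation, and [IS] uses it too.

**Normalization.** Dividing $F$ and $f$ by $4d\Lambda$, we assume from now on that

$$2d\Lambda<1. \tag{3}$$

For $t\neq0$, the operator $F_t(X)=tF(X/t)$ satisfies (2) with the same constants as $F$.

## 3. The barrier

**Lemma 1.** *Let $\kappa>0$ and $0<\sigma<r$. Suppose that $g\in C^1(B_{2r}(x_0))$ satisfies $F(D^2g)\ge\kappa$. Then the continuous function*

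$$g_\sigma(x)=\min_{|z|\le\sigma}g(x+z),\qquad x\in\overline B_r(x_0),$$

*satisfies $|Dg_\sigma|^\gamma F(D^2g_\sigma)\ge(2\kappa\sigma)^\gamma\kappa$ in $B_r(x_0)$.*

*Proof.* Let a smooth function $\varphi$ touch $g_\sigma$ from below at $x\in B_r(x_0)$. Let $y=x+z$ be a minimum point of $g$ in $\overline B_\sigma(x)$. Near $y$ we have $\varphi(\cdot-z)\le g_\sigma(\cdot-z)\le g$, with equality at $y$. Hence

$$F(D^2\varphi(x))\ge\kappa,\qquad D\varphi(x)=Dg(y).$$

It remains to show that $|Dg(y)|\ge2\kappa\sigma$.

The function $G=g+\kappa|\cdot-x|^2$ has no local minimum, since at such a point we would get $\kappa\le F(-2\kappa I)\le2d\Lambda\kappa$, contrary to (3). So $G$ attains its minimum over $\overline B_\sigma(x)$ only on the boundary sphere. On that sphere,

$$G\ge g(y)+\kappa\sigma^2\ge G(y).$$

Thus $y$ also minimizes $G$ over $\overline B_\sigma(x)$. Therefore $|z|=\sigma$ and

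$$0\ge DG(y)\cdot z=Dg(y)\cdot z+2\kappa\sigma^2,$$

which gives $|Dg(y)|\ge2\kappa\sigma$. ∎

## 4. Approximation

Set $L=C_0+2$ and $c_0=(2L)^{-\gamma}(\lambda/64)^{1+2\gamma}$.

**Lemma 2.** *Let $0<\eta\le1$ and $\varepsilon=c_0\eta^{1+2\gamma}$. Suppose that $u\in C(\overline B_1)$ satisfies*

$$-\varepsilon\le|Du|^\gamma F(D^2u)\le\varepsilon\qquad\text{in }B_1, \tag{4}$$

*and that $|u-\ell|\le1$ in $\overline B_1$ for some affine function $\ell$. Let $h\in C(\overline B_1)$ solve $F(D^2h)=0$ in $B_1$ with $h=u$ on $\partial B_1$. Then*

$$|u-h|\le\eta\sqrt{1-|x|^2}\qquad\text{in }\overline B_1.$$

*Proof.* Let $b(x)=\sqrt{1-|x|^2}$. This function is concave, and in $B_1$

$$|Db|\le \frac1b,\qquad -\Delta b=\frac{d\,b^2+|x|^2}{b^3}\ge \frac1{b^3}.$$

It suffices to prove $u-h\le\eta b$, since the other bound follows on replacing $(u,h,\ell,F)$ by $(-u,-h,-\ell,F_{-1})$.

Suppose instead that $u-h-\eta b$ has a positive maximum $m$, attained at $x_0$. Then $x_0\in B_1$. Put

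$$r=\frac{1-|x_0|}3,\qquad \theta=\frac{\lambda\eta}{64},\qquad \kappa=\theta r^{-3/2},\qquad \sigma=\frac{\theta r^{3/2}}{4L}<r,$$

and

$$g=h+\eta b+\kappa|x-x_0|^2 .$$

By the choice of $x_0$,

$$(u-g)(x_0)=m,\qquad u-g\le m-\kappa r^2\quad\text{on }\partial B_r(x_0). \tag{5}$$

*The function $g_\sigma$ is a strict supersolution.* In $B_{2r}(x_0)$ we have $r<1-|x|<5r$, so $r<b^2<10r$. There $g$ is $C^1$ by Fact 2. Since $b$ is smooth and concave, (2) and (3) give

$$F(D^2g)\ \ge\ \lambda\eta\,(-\Delta b)-2d\Lambda\kappa\ \ge\ \lambda\eta\,(10r)^{-3/2}-\kappa\ \ge\ \kappa,$$

where we used $10^{3/2}<32$. By Lemma 1 and $\kappa>\theta$,

$$|Dg_\sigma|^\gamma F(D^2g_\sigma)\ \ge\ \Big(\frac{\theta^2}{2L}\Big)^{\gamma}\kappa\ >\ \Big(\frac{\theta^2}{2L}\Big)^{\gamma}\theta=\varepsilon\qquad\text{in }B_r(x_0). \tag{6}$$

*Up to a constant, $g_\sigma$ is close to $g$.* The function $h-\ell$ solves the same equation as $h$, and $|h-\ell|\le1$ by Fact 1. Let $p=D\ell$. For $x\in B_{2r}(x_0)$, Fact 2 applied to $h-\ell$ in $B_r(x)$ gives

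$$|Dg(x)-p|\le \frac{C_0}r+\frac{\eta}{\sqrt r}+4\kappa r\le\frac Lr .$$

Hence, for $x\in\overline B_r(x_0)$ and $|z|\le\sigma$,

$$|g(x+z)-g(x)-p\cdot z|\le \frac{L\sigma}r=\frac{\kappa r^2}4 .$$

The minimum of $p\cdot z$ over $|z|\le\sigma$ is $-\sigma|p|$. So $v=g_\sigma+\sigma|p|$ satisfies $|v-g|\le\kappa r^2/4$ in $\overline B_r(x_0)$.

Together with (5), this yields

$$(u-v)(x_0)\ \ge\ m-\tfrac14\kappa r^2\ >\ m-\tfrac34\kappa r^2\ \ge\ \max_{\partial B_r(x_0)}(u-v).$$

But $u$ satisfies (4), and $v$ differs from $g_\sigma$ by a constant, so it satisfies (6). This contradicts Fact 3. ∎

The hemisphere $b$ is what makes a modulus of continuity for $u$ unnecessary. At distance about $r$ from $\partial B_1$ it supplies strictness $\kappa\sim r^{-3/2}$, while the gradient estimate for $h$ allows a radius $\sigma\sim r^{3/2}$. The lower bound $2\kappa\sigma$ on the gradient of the barrier is therefore independent of $r$.

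## 5. Proof of the theorem

What remains is the standard iteration. Choose $\rho\in(0,\frac12]$ with $C_0\rho^{1+\alpha_0}\le\frac12\rho^{1+\alpha}$, and set

$$\eta=\tfrac12\rho^{1+\alpha},\qquad \varepsilon=c_0\eta^{1+2\gamma}.$$

Let $\mathcal S$ be the set of $w\in C(\overline B_1)$ that are within uniform distance $1$ of an affine function and satisfy (4) with some $F_t$, $t>0$, in place of $F$.

We use the following scaling rule. If $\tilde w(x)=w(x_0+sx)/K$ with $s,K>0$, then

$$|D\tilde w|^\gamma F_{ts^2/K}(D^2\tilde w)=\frac{s^{2+\gamma}}{K^{1+\gamma}}\,\big(|Dw|^\gamma F_t(D^2w)\big)(x_0+sx). \tag{7}$$

This identity holds for test functions, so viscosity inequalities scale in the same way.

**Claim.** *If $w\in\mathcal S$, then $\rho^{-1-\alpha}w(\rho\,\cdot)\in\mathcal S$.*

The factor in (7) is $\rho^{1-\alpha(1+\gamma)}\le1$, so (4) is preserved. Let $\ell$ be affine with $|w-\ell|\le1$. By Fact 1 there is a solution $h$ of $F_t(D^2h)=0$ with $h=w$ on $\partial B_1$, and $|h-\ell|\le1$. Let $\ell'$ be the first-order Taylor polynomial of $h$ at $0$. Lemma 2, and Fact 2 applied to $h-\ell$, give

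$$|w-\ell'|\le|w-h|+|h-\ell'|\le\eta+C_0\rho^{1+\alpha_0}\le\rho^{1+\alpha}\qquad\text{in }\overline B_\rho .$$

This proves the claim.

Now let $u$ solve (1), and put

$$K=\|u\|_{L^\infty(B_1)}+\big(\|f\|_{L^\infty(B_1)}/\varepsilon\big)^{1/(1+\gamma)}.$$

To prove the estimate we may assume $0<K<\infty$. Fix $x_0\in B_{1/2}$. By (7), the function $u(x_0+x/2)/K$ belongs to $\mathcal S$. Iterating the claim gives affine functions $\ell_k$, with $\ell_0=0$, such that

$$|u-\ell_k|\le K\rho^{k(1+\alpha)}\qquad\text{in }B_{\rho^k/2}(x_0),\quad k=0,1,2,\dots \tag{8}$$

Hence $[u]_{1+\alpha,B_{1/2}}\le(2/\rho)^{1+\alpha}K$.

The bound on $Du$ follows in the usual way. By (8), $\ell_k(x_0)\to u(x_0)$ and $|D\ell_{k+1}-D\ell_k|\le CK\rho^{k\alpha}$. So $\ell_k$ converges to an affine function $T_{x_0}$ with

$$|DT_{x_0}|\le CK,\qquad |u(x)-T_{x_0}(x)|\le CK|x-x_0|^{1+\alpha}\quad\text{in }B_1.$$

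In particular $u$ is differentiable at $x_0$, with $Du(x_0)=DT_{x_0}$. For $x_1\in B_{1/2}$ and $s=|x_1-x_0|>0$, we have $|T_{x_0}-T_{x_1}|\le CKs^{1+\alpha}$ in $B_{s/2}(x_0)$. Therefore $|Du(x_0)-Du(x_1)|\le CKs^\alpha$.

Finally, $u$ is continuous, hence locally bounded. Applying the rescaled estimate in small balls shows that $u$ is locally $C^{1,\alpha}$ throughout $B_1$. ∎

## 6. Remarks

1. The proof uses only the two inequalities $-\|f\|_{L^\infty}\le|Du|^\gamma F(D^2u)\le\|f\|_{L^\infty}$. No continuity of $f$ is needed.

2. If $F$ is convex or concave, then each $F_t$ is convex or concave, and Fact 2 holds with $\alpha_0=1$ by the Evans–Krylov theorem [CC, Chapter 6]. For $\gamma>0$ the proof then gives the endpoint $\alpha=1/(1+\gamma)$ of [ART]. The example $|x|^{1+1/(1+\gamma)}$ in [IS] shows that this exponent is optimal.

3. When $f=0$, letting $\eta\to0$ in Lemma 2 gives $u=h$. So the cutting lemma of [IS] is a consequence of the argument.

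4. Lemma 1 and Fact 3 use that $F$ does not depend on $x$, as is the case in [IS]. We make no claim about the variable-coefficient equations treated in [ART].
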